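\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vt}{vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HS}{\widehat{\Sigma}}

\title{Two conjectures on higher secondary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{higher secondary polytopes} of Galashin, Postnikov and Williams are convex hulls of vectors attached to the \emph{regular} fine tilings of a zonotope. These authors conjectured that the vectors of non-regular tilings lie in the same polytopes. We prove this, at every level and in every dimension, for all tilings on which the simplex method cannot cycle. We also study Farber's conjecture that the graph of square moves on plabic graphs for $\Gr(k,2k)$ has diameter $\frac12k(k-1)^2$. This number is known to be a lower bound, and we prove that the diameter is less than $1.23$ times it. Neither conjecture is settled here in full.
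\end{abstract}

\maketitle

\section{Introduction}

Gelfand, Kapranov and Zelevinsky attached a vector to each triangulation of a configuration $\A$ of $n$ points in $\R^{d-1}$. The convex hull of these vectors is the \emph{secondary polytope}, and its vertices come from the regular triangulations \cite{GKZ}. Galashin, Postnikov and Williams placed it at the start of a sequence $\HS_{\A,1},\dots,\HS_{\A,n-d}$ of \emph{higher secondary polytopes} \cite{GPW}. They attached vectors $\vt_k(\T)$ to each fine tiling $\T$ of the $d$-dimensional zonotope of $\A$, and defined $\HS_{\A,k}$ as the convex hull of the vectors $\vt_k(\T)$ with $\T$ regular.

When $\A$ is a convex polygon, the horizontal sections of these tilings are dual to Postnikov's \emph{plabic graphs} \cite{Gal,Pos}, whose face labels are the maximal weakly separated collections. In this case $\HS_{\A,k-1}$ is called a \emph{higher associahedron}. Its vertices are the regular plabic graphs for $\Gr(k,n)$, and its edges come from square moves.

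Two conjectures are stated in \cite{GPW}. The first says that $\vt_k(\T)\in\HS_{\A,k}$ for \emph{every} fine tiling $\T$. For $k=1$ this holds because a piecewise linear interpolant of a height function lies above the lower convex hull. That argument does not isolate a single level $k>1$. The second conjecture, due to Farber, says that for $n=2k$ the diameter of the square-move graph, and of the higher associahedron, is $\frac12k(k-1)^2$. Balitskiy and Wellman proved that this is a lower bound \cite{BW}. Bullock and Gravel computed the diameters for $d=2$, and recorded that no non-trivial upper bound was known in Farber's case \cite{BG}.

A tiling orients the edges of the feasible polytopes of certain linear programs, as an objective function would. We call the tiling \emph{acyclic} if these orientations have no directed cycles; see Section \ref{point}. Our results are the following.
\begin{enumerate}
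\item If $\T$ is acyclic, then $\vt_k(\T)\in\HS_{\A,k}$ for all $k$. There is no restriction on $n$, $d$ or $\A$.
\item For $n=2k$, the square-move graph and the higher associahedron both have diameter at most $(2-2\ln 2)\,k(k-1)^2<0.614\,k(k-1)^2$.
\end{enumerate}
Both statements fall short of the conjectures. There are tilings that are not acyclic, and the constant $0.614$ exceeds $\frac12$.

We prove a little more in each case. For the first result, acyclicity can be replaced by a weaker condition on polynomial interpolation, which is the subject of Section \ref{interp}. The second result is a special case of a bound for all $k$ and $n$, which for triangulations reduces to the upper bound of Sleator, Tarjan and Thurston \cite{STT}.

\section{Background}

\subsection{Zonotopal tilings}

Let $\A=(a_1,\dots,a_n)$ affinely span $\R^{d-1}$. Points may repeat, and need not be in general position. Put $v_i=(a_i,1)\in\R^d$ and $Z=\sum_i[0,v_i]$. A \emph{basis} is a $d$-element set $B\subseteq[n]$ for which $\Vol(B)=|\det(v_b)_{b\in B}|$ is nonzero. For a basis $B$ and a set $A$ disjoint from it, let
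\[\Pi_{A,B}=\sum_{i\in A}v_i+\sum_{b\in B}[0,v_b].\]
This is the image of a face of the cube $[0,1]^n$. A \emph{fine zonotopal tiling}, or simply a \emph{tiling}, is a collection of such faces whose union projects bijectively onto $Z$. We use two standard facts \cite{She,BLSWZ}; for the second see also \cite[Lemma 1.2]{BCDF}.
\begin{enumerate}
\item[(T1)] A tiling $\T$ has exactly one tile $\Pi_{A,B}$ for each basis $B$. We write $A=A_\T(B)$, and call $|A_\T(B)|$ the \emph{level} of $B$.
\item[(T2)] Suppose the vectors $v_i$ with $i\notin\tau$ span $\R^d$. Then the tiles $\Pi_{A_\T(B)\setminus\tau,\,B}$ with $B\cap\tau=\emptyset$ form a tiling $\T\setminus\tau$ of the zonotope of those vectors.
\end{enumerate}

\subsection{Higher secondary polytopes}

For $h\in\R^n$ and a basis $B$, let $\ell_B$ be the linear function on $\R^d$ with $\ell_B(v_b)=h_b$ for $b\in B$. Call $h$ \emph{generic} if $h_i\neq\ell_B(v_i)$ whenever $i\notin B$. The \emph{regular} tiling $\T_h$ of a generic $h$ is given by
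\[A_h(B)=\{i\notin B\mid h_i<\ell_B(v_i)\}.\]
The convention in \cite{GPW} differs by the sign of $h$, which gives the same set of tilings.

Write $e_A=\sum_{i\in A}e_i\in\R^n$. For $1\le k\le n-d$, define
\[\vt_k(\T)=\sum_{B:\ |A_\T(B)|=k}\Vol(B)\,e_{A_\T(B)},\qquad
\HS_{\A,k}=\conv\{\vt_k(\T_h)\mid h\text{ generic}\}.\]

\subsection{Plabic graphs and flips}\label{plabic}

In this subsection, $d=3$ and $\A$ is a convex $n$-gon. For a four-element set $C$, the zonotope $\sum_{c\in C}[0,v_c]$ has two tilings. Suppose $\T$ contains one of them translated by $\sum_{i\in S}v_i$, where $S\cap C=\emptyset$. Replacing it by the other is a \emph{flip on $C$ with offset $S$}.

We consider reduced plabic graphs for the top cell of $\Gr(k,n)$, with $2\le k\le n-2$. They are taken up to contraction of edges between vertices of one color. We need the following results.
\begin{enumerate}
\item[(P1)] The section of a tiling $\T$ at height $k$ is dual to a trivalent reduced plabic graph, and every such graph arises in this way \cite{Gal}. We write $G_k(\T)$ for its contraction. The white vertices of the trivalent graph correspond to the tiles of level $k-1$, and there are $k(n-k-1)$ of them \cite{Gal,GPW}.
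\item[(P2)] A flip with offset $S$ changes $G_k(\T)$ by a square move if $|S|=k-2$, and fixes it otherwise \cite{Gal,BW}. If both tilings are regular, their vectors $\vt_{k-1}$ are adjacent vertices of $\HS_{\A,k-1}$ in the first case, and are equal in the second \cite{GPW}.
\item[(P3)] Let $j\in[n]$, and let $\T'$ be a tiling for the polygon with $a_j$ removed. There is a partial order on the tiles of $\T'$ such that $\T\mapsto\{B\mid j\in A_\T(B)\}$ is a bijection from the tilings with $\T\setminus\{j\}=\T'$ to the order ideals. Removing a maximal element $B$ from an ideal is a flip on $B\cup\{j\}$ with offset $A_{\T'}(B)$ \cite{Zie,DKK}.
\end{enumerate}
The last result is usually stated for $j=n$. The general case follows by relabeling the polygon cyclically.

\section{The tiles over a point}\label{point}

We return to an arbitrary configuration $\A$. Call $p\in\conv\A$ \emph{generic} if $(p,1)$ is not in the span of any $d-1$ of the vectors $v_i$. Let $\B_p$ be the set of bases $B$ with $p\in\conv\{a_b\mid b\in B\}$. For $B\in\B_p$, write $(p,1)=\sum_{b\in B}\lambda^B_bv_b$. All the $\lambda^B_b$ are positive. Given $h$, put
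\[H_p(B)=\sum_{b\in B}\lambda^B_bh_b=\ell_B(p,1).\]
Thus $\B_p$ indexes the vertices of the simple polytope $\{\lambda\ge0\mid\sum_i\lambda_iv_i=(p,1)\}$, and $H_p$ is a linear objective function on it.

\begin{lem}\label{sink}
Let $\T$ be a tiling, let $p$ be generic, and let $\tau\subseteq[n]$ be disjoint from some member of $\B_p$. Then exactly one $B\in\B_p$ satisfies $A_\T(B)\subseteq\tau$ and $B\cap\tau=\emptyset$.
\end{lem}

\begin{proof}
Consider the tiling $\T\setminus\tau$ of (T2). Every $v_i$ has last coordinate $1$, so its tiles containing the origin are those with $A_\T(B)\subseteq\tau$. For small $\varepsilon>0$, the point $\varepsilon(p,1)$ lies in the zonotope, and only tiles containing the origin can contain it. Such a tile contains it if and only if $B\in\B_p$, and then contains it in its interior. So there is exactly one such tile.
\end{proof}

Fix $k$ with $1\le k\le n-d$, and define
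\[U_p(\T)=\{B\in\B_p\mid |A_\T(B)|\le k-1\}.\]
The next lemma is a sampling argument of the kind used by Clarkson \cite{Cla}.

\begin{lem}\label{count}
For generic $p$, neither the number $|U_p(\T)|$ nor the vector
\[\sum_{B\in\B_p,\ |A_\T(B)|=k}e_{A_\T(B)}\;-\sum_{B\in U_p(\T)}e_B\]
depends on $\T$.
\end{lem}

\begin{proof}
Choose $\tau\subseteq[n]$ at random, including each $i$ independently with probability $u_i$. By Lemma \ref{sink}, the probability that $\tau$ is disjoint from some member of $\B_p$ is
\[F(u)=\sum_{B\in\B_p}\ \prod_{i\in A_\T(B)}u_i\prod_{b\in B}(1-u_b).\]
Hence the polynomial $F$ does not depend on $\T$. Setting all $u_i=q$ and dividing by $(1-q)^d$ gives $\sum_{B\in\B_p}q^{|A_\T(B)|}$, which proves the first claim. Taking the gradient of $F$ at $(q,\dots,q)$ and dividing by $(1-q)^d$ gives
\[\sum_{B\in\B_p}\Big(q^{|A_\T(B)|-1}e_{A_\T(B)}-\frac{q^{|A_\T(B)|}}{1-q}\,e_B\Big).\]
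The vector in the statement is the coefficient of $q^{k-1}$ in this series.
\end{proof}

Normalize Lebesgue measure on $\R^{d-1}$ so that the simplex $\conv\{a_b\mid b\in B\}$ has measure $\Vol(B)$.

\begin{prop}\label{integral}
For any tilings $\T,\T'$ and any $h\in\R^n$,
\[\langle h,\vt_k(\T)-\vt_k(\T')\rangle
=d\int_{\conv\A}\Big(\sum_{B\in U_p(\T)}H_p(B)-\sum_{B\in U_p(\T')}H_p(B)\Big)\,dp.\]
\end{prop}

\begin{proof}
Integrating the vector of Lemma \ref{count} over $p$ shows that
\[\vt_k(\T)-\sum_{B:\ |A_\T(B)|\le k-1}\Vol(B)\,e_B\]
does not depend on $\T$. The function $p\mapsto H_p(B)$ is affine on the simplex of $B$, so its integral there is $\Vol(B)\langle h,e_B\rangle/d$. The formula follows.
\end{proof}

\begin{defn}
For distinct $B,B'\in\B_p$, write $B\prec B'$ if $A_\T(B)\cap B'=\emptyset$. The tiling $\T$ is \emph{acyclic} if, for every generic $p$, the relation $\prec$ has no directed cycle on $\B_p$.
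\end{defn}

\begin{lem}\label{increase}
For a regular tiling $\T_h$, the relation $B\prec B'$ implies $H_p(B)<H_p(B')$. In particular, regular tilings are acyclic.
\end{lem}

\begin{proof}
We have
\[H_p(B')-H_p(B)=\sum_{i\in B'}\lambda_i^{B'}\big(h_i-\ell_B(v_i)\big).\]
The terms with $i\in B$ vanish. The others are positive, since $h$ is generic and $B'$ misses $A_h(B)$. There is at least one of them, since $B'\ne B$.
\end{proof}

We now relate this definition to the simplex method. Let $B\in\B_p$ and $i\notin B$. The nonnegative solutions of $\sum_j\lambda_jv_j=(p,1)$ supported on $B\cup\{i\}$ form a segment. Its endpoints correspond to $B$ and to one other basis $B'\in\B_p$. Apply Lemma \ref{sink} to the complement of $B\cup\{i\}$. It shows that exactly one of $B\prec B'$ and $B'\prec B$ holds, and that the second holds exactly when $i\in A_\T(B)$. In that case we call the step from $B$ to $B'$ a \emph{pivot}. For $\T_h$, these are the steps of the simplex method for minimizing $H_p$.

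\begin{lem}\label{pivot}
A tiling is acyclic if and only if, for every generic $p$, there is no cycle of pivots in $\B_p$.
\end{lem}

\begin{proof}
A cycle of pivots, read backwards, is a cycle of $\prec$. Conversely, suppose there is no cycle of pivots. Let $B\prec B'$ and put $\tau=A_\T(B)$. By Lemma \ref{sink}, every $B''\ne B$ in $\B_p$ that misses $\tau$ has some $i\in A_\T(B'')\setminus\tau$. The corresponding pivot leads to another basis missing $\tau$. Starting from $B'$, this process must stop, and it can stop only at $B$. So a cycle of $\prec$ would give a cycle of pivots.
\end{proof}

This is the kind of cycling that occurs in non-Euclidean oriented matroid programs; see \cite[Chapter 10]{BLSWZ}.

\section{Interpolation at bases}\label{interp}

Say that affine functions $x_1,\dots,x_n$ on $\R^d$ are in \emph{general position} if each $d$-element set $B$ of them has a unique common zero $y_B$, and $x_i(y_B)\neq0$ for $i\notin B$. These functions need not be related to $\A$. For example, we may take
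\begin{equation}\label{moment}
x_i(y)=i^d+y_1i^{d-1}+\dots+y_d,\qquad\text{so that}\qquad x_i(y_B)=\prod_{b\in B}(i-b).
\end{equation}
For $\tau\subseteq[n]$, put $x^\tau=\prod_{i\in\tau}x_i$. Then $x^\tau(y_B)\ne0$ if and only if $\tau\cap B=\emptyset$.

\begin{defn}
A set $U$ of bases is \emph{$r$-independent} if, for some $x_1,\dots,x_n$ in general position, every function on $\{y_B\mid B\in U\}$ is the restriction of a polynomial of degree at most $r$.
\end{defn}

The following triangularity argument is of the type used by Alon and Kalai \cite{AK}.

\begin{lem}\label{triangular}
If $\prec$ has no directed cycle on $U_p(\T)$, then $U_p(\T)$ is $(k-1)$-independent.
\end{lem}

\begin{proof}
Order $U_p(\T)$ compatibly with $\prec$. The matrix with entries $x^{A_\T(B)}(y_{B'})$, for $B,B'\in U_p(\T)$, is then triangular with nonzero diagonal. Its rows are restrictions of polynomials of degree at most $k-1$.
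\end{proof}

The next lemma is a version, for functions on a finite set, of the basis that Kind and Kleinschmidt associate with a shelling \cite{KK}.

\begin{lem}\label{span}
Let $h$ and $p$ be generic, and let $x_1,\dots,x_n$ be in general position. On the set $\{y_B\mid B\in\B_p\}$, every polynomial of degree at most $k-1$ agrees with a linear combination of the polynomials $x^{A_h(B)}$ with $B\in U_p(\T_h)$.
\end{lem}

\begin{proof}
Regard all polynomials as functions on this finite set, and let $N$ be the span of the $x^{A_h(B)}$ with $B\in U_p(\T_h)$. We claim that
\[x^{A_h(B)}g\in N\qquad\text{whenever } B\in\B_p \text{ and } |A_h(B)|+\deg g\le k-1.\]
By Lemma \ref{sink} with $\tau=\emptyset$, some $B\in\B_p$ has $A_h(B)=\emptyset$, so the claim implies the lemma.

We use downward induction on $H_p(B)$. The functions $x_b$ with $b\in B$ are affine coordinates centered at $y_B$. Hence
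\[g=g(y_B)+\sum_{b\in B}x_bg_b,\]
where each $g_b$ is zero or has degree less than $\deg g$. The constant term contributes a multiple of $x^{A_h(B)}$, which lies in $N$.

Fix $b\in B$ with $g_b\ne0$, and put $\tau=A_h(B)\cup\{b\}$. We must show that $x^\tau g_b\in N$. If $\tau$ meets every member of $\B_p$, then $x^\tau$ is the zero function. Otherwise, Lemma \ref{sink} gives $B'\in\B_p$ with $A_h(B')\subseteq\tau$ and $B'\cap\tau=\emptyset$. Since $b\notin B'$, we have $B'\ne B$. Therefore $B\prec B'$ in $\T_h$, and $H_p(B')>H_p(B)$ by Lemma \ref{increase}. Now $x^\tau g_b$ is divisible by $x^{A_h(B')}$ and has degree at most $k-1$. It lies in $N$ by induction.
\end{proof}

\begin{prop}\label{dominate}
Let $h$ and $p$ be generic, and let $U\subseteq\B_p$ be $(k-1)$-independent. For every real $t$,
\[|\{B\in U\mid H_p(B)\le t\}|\le|\{B\in U_p(\T_h)\mid H_p(B)\le t\}|.\]
\end{prop}

\begin{proof}
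Choose $x_1,\dots,x_n$ witnessing the independence of $U$. Let $W$ be the space of functions on $\{y_{B'}\mid B'\in\B_p,\ H_p(B')\le t\}$ given by polynomials of degree at most $k-1$. By independence, the left side is at most $\dim W$.

By Lemma \ref{span}, $W$ is spanned by the $x^{A_h(B)}$ with $B\in U_p(\T_h)$. If $x^{A_h(B)}(y_{B'})\neq0$, then $H_p(B)\le H_p(B')$ by Lemma \ref{increase}. So the spanning functions with $H_p(B)>t$ are zero in $W$, and $\dim W$ is at most the right side.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Non-regular tilings}

\begin{thm}\label{main}
Let $\T$ be a tiling and let $1\le k\le n-d$. Suppose that $U_p(\T)$ is $(k-1)$-independent for every generic $p$; this holds in particular if $\T$ is acyclic. Then $\vt_k(\T)\in\HS_{\A,k}$. If moreover $\vt_k(\T)$ is a vertex of $\HS_{\A,k}$, then $\T$ has the same bases of level less than $k$ as some regular tiling.
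\end{thm}

\begin{proof}
Acyclic tilings satisfy the hypothesis by Lemma \ref{triangular}. Let $h$ and $p$ be generic. By Lemma \ref{count}, the sets $U_p(\T)$ and $U_p(\T_h)$ have the same size. List the values of $H_p$ on each set in increasing order. By Proposition \ref{dominate}, each entry of the first list is at least the corresponding entry of the second. Summing, and applying Proposition \ref{integral}, we get
\begin{equation}\label{support}
\langle h,\vt_k(\T)\rangle\ge\langle h,\vt_k(\T_h)\rangle.
\end{equation}
If $\vt_k(\T)$ were outside $\HS_{\A,k}$, some $h$ would take a strictly smaller value on it than on every point of the polytope. This is an open condition, so $h$ could be taken generic, contradicting \eqref{support}.

Now suppose that $\vt_k(\T)$ is a vertex, and choose a generic $h$ minimized there. Then equality holds in \eqref{support}, so the two lists agree for almost every $p$. Since $h$ is generic, the functions $\ell_B$ are distinct. Hence $H_p$ is injective on $\B_p$ for almost every $p$, and for such $p$ we get $U_p(\T)=U_p(\T_h)$. Every basis belongs to $\B_p$ for a set of $p$ of positive measure, and the last claim follows.
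\end{proof}

\begin{cor}
For any $\A$ and $k$, the polytope $\HS_{\A,k}$ is the convex hull of the vectors $\vt_k(\T)$ over all acyclic tilings $\T$. When $d=2$, these are all the tilings.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{main} and Lemma \ref{increase}. When $d=2$, we have $\B_p=L\times R$, where $L$ and $R$ index the points on the two sides of $p$. Pivots orient the edges of the product of the complete graphs on $L$ and $R$. By Lemma \ref{sink}, every nonempty subgrid $L'\times R'$ has a unique sink. An orientation of a two-dimensional grid with this property has no directed cycle \cite{GMR}, so Lemma \ref{pivot} applies.
\end{proof}

\subsection{The diameter}

We now take $d=3$ and let $\A$ be a convex $n$-gon. For $k\ge2$, put
\[D(k,n)=\sum_{m=k+2}^{n}\left\lfloor\frac{2k(k-1)(m-k-1)}{m}\right\rfloor,\]
where an empty sum is zero. Call a flip \emph{active} if its offset has size $k-2$.

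\begin{lem}\label{push}
Any two tilings are joined by a sequence of flips, at most $D(k,n)$ of which are active. If both tilings are regular, the sequence can be chosen to pass only through regular tilings.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=3$ there is only one tiling. Let $n\ge4$, and let $\T_1,\T_2$ be given. For $j\in[n]$, let $c_j(\T)$ be the number of tiles $B$ of level $k-1$ with $j\in A_\T(B)$.

If $n\le k+1$, there are no tiles of level $k-1$, so all $c_j$ vanish. Otherwise, (P1) gives
\[\sum_{j}c_j(\T)=(k-1)\cdot k(n-k-1)\]
for every $\T$. In both cases we can choose $j$ with
\[c_j(\T_1)+c_j(\T_2)\le D(k,n)-D(k,n-1).\]

Use (P3) to empty the ideal of $\T_1$, one tile at a time. The flip removing $B$ has offset $A_{\T_1}(B)\setminus\{j\}$. So exactly $c_j(\T_1)$ of these flips are active. Do the same for $\T_2$.

A tiling with empty ideal consists of a tiling $\T'$ for the smaller polygon, together with a layer of tiles whose bases contain $j$. This layer is swept out by translating part of the boundary of the smaller zonotope along $v_j$, so it does not depend on $\T'$. A flip of $\T'$ is therefore a flip of the whole tiling, with the same offset. By induction, $\T_1\setminus\{j\}$ and $\T_2\setminus\{j\}$ are joined by a sequence with at most $D(k,n-1)$ active flips. Concatenating the three sequences proves the first claim.

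Suppose now that $\T_1=\T_h$. No three points of $\A$ are collinear, so the numbers $\ell_B(v_j)$ with $j\notin B$ are distinct linear functions of $h$. After a small perturbation of $h$, their values are distinct. Increasing $h_j$ then empties the ideal one tile at a time, through regular tilings. The same applies to $\T_2$. The tilings $\T_1\setminus\{j\}$ and $\T_2\setminus\{j\}$ are regular. Finally, if $\T'$ is regular, so is its extension with empty ideal, by taking $h_j$ large. The induction therefore stays among regular tilings.
\end{proof}

\begin{thm}\label{diam}
Let $2\le k\le n-2$. The graph of square moves on reduced plabic graphs for the top cell of $\Gr(k,n)$ has diameter at most $D(k,n)$, and so does the higher associahedron $\HS_{\A,k-1}$. Moreover,
\[D(k,2k)\le(2-2\ln2)\,k(k-1)^2.\]
\end{thm}

\begin{proof}
The diameter bounds follow from Lemma \ref{push}, (P1) and (P2). For the last claim, put $s=\sum_{m=k+2}^{2k}1/m$. Dropping the floors gives
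\[D(k,2k)\le2k(k-1)\big(k-1-(k+1)s\big).\]
The trapezoid rule overestimates the integral of the convex function $1/x$ on $[k,2k]$. Hence
\[s+\frac1{k+1}\ge\ln2-\frac1{4k}.\]
For $k\ge2$ we have $1+\frac{k+1}{4k}\le\frac{11}{8}<2\ln2$, so
\[(k+1)s\ge(k+1)\ln2-1-\frac{k+1}{4k}\ge(k-1)\ln2.\]
Substituting this into the first inequality completes the proof.
\end{proof}

Together with the lower bound of \cite{BW}, this places the diameter in Farber's conjecture between $\frac12k(k-1)^2$ and $4(1-\ln2)<1.23$ times that value. For $k=n-2$, plabic graphs correspond to triangulations of an $n$-gon, and
\[D(n-2,n)=2n-10+\lfloor12/n\rfloor.\]
The proof of Lemma \ref{push} extends the averaging argument that gives this bound in \cite{STT}. For triangulations the bound is attained when $n>12$ \cite{Pou}.

\begin{rmk}
Not every tiling is acyclic, and independence can hold in the presence of a cycle. Let $\A$ be a convex hexagon whose vertices form three close pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and let $p$ be a generic point near its center.

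Take the triangulation with diagonals $13$, $35$, $15$. The neighbors of the vertices $1$, $3$, $5$ form the quadrilaterals $2356$, $1245$, $1346$. Divide these by the diagonals $36$, $25$, $14$, respectively. These data describe a trivalent plabic graph for $\Gr(2,6)$. By (P1), it is a section of a tiling $\T$ with
\[A_\T(135)=\emptyset,\quad A_\T(236)=\{1\},\quad A_\T(245)=\{3\},\quad A_\T(146)=\{5\}.\]
For $k=2$, these four bases form $U_p(\T)$, and
\[236\prec245\prec146\prec236.\]
Nevertheless, with the functions \eqref{moment}, the matrix in the proof of Lemma \ref{triangular} has determinant $80+432\ne0$. So $U_p(\T)$ is $1$-independent. We do not know whether the sets $U_p(\T)$ are $(k-1)$-independent for all tilings and all $k$. By Theorem \ref{main}, a counterexample to the first conjecture would have to violate this condition.
\end{rmk}

\end{document}
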